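\documentclass[11pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Minimal Revenue Risk in Multi-Item Auctions:\\ Beyond Regular Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who has fixed the allocation of $k$ identical items can still choose the payment rule, and with it the riskiness of her revenue. Bojko, McAfee, Paes Leme, Sivan and Vassilvitskii showed that for $k\ge2$ and i.i.d.\ regular values with a smooth density, the efficient allocation can be implemented with non-negative payments and constant revenue. We solve the problem for every atomless distribution with finite variance. One payment rule, under which losers pay nothing, minimizes all convex risk measures, and its revenue is an explicit ironed function of the highest value. This gives a necessary and sufficient condition for constant revenue. For asymmetric bidders and arbitrary implementable allocations, we show that a simultaneous minimizer exists under both interim and ex-post individual rationality (IR), and we characterize it. Under ex-post IR, we give the optimal mechanism in closed form for three uniform bidders and two items, a case previously treated only numerically.
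\end{abstract}

\section{Introduction}

\subsection{Motivation}

Two auctions that allocate in the same way raise the same revenue on average \citep{Myerson}, yet one may expose the seller to much more risk than the other. A treasury with a fixed outlay to cover, or a platform that has promised a fixed sum to a publisher, has reason to ask for the safest way of collecting that revenue.

The answer depends on which payments are allowed. With one item and ex-post IR, the first-price auction is the safest \citep{WHR}. If the seller may pay the bidders, she can remove all risk \citep{EF}. \citet{BMPSV} study the ground between these results, where payments are non-negative but IR may hold only at the interim stage. Their main multi-item result (Theorem 4.2 of their paper) says that if $2\le k<n$ and the $n$ values are i.i.d., regular, and have a continuously differentiable density, then the efficient allocation can be implemented with constant revenue. Only winners pay in their mechanism.

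Their proof uses regularity at several points. It does not say when constant revenue is possible without regularity, or what the seller should do when it is impossible. They also leave open the optimal multi-item rule under ex-post IR, even for three uniform bidders and two items.

\subsection{Our Contribution}

\paragraph{Beyond Regularity.} Our main result, Theorem~\ref{thm:main}, determines the least risky revenue in every i.i.d.\ environment. Let $z(q)$ be the interim payment of a bidder at quantile $q$, and let $\bar R$ be the expected revenue. Iron the function $z(q)/q^{n-1}$ with respect to the distribution of the highest quantile, and evaluate the result at the highest quantile. We show that this revenue can be collected from the winners alone. No non-negative rule does better for any convex risk measure, even if it charges losers. In particular, constant revenue is possible if and only if
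\[
n\int_0^t z(q)\,dq\ \ge\ \bar R\,t^n\qquad\text{for all }t\in[0,1].
\]
The condition holds whenever $v\,\big((1-F(v))/F(v)\big)^{k-1}$ is non-increasing, where $F$ is the value distribution. For $k\ge2$ this covers all regular distributions, with no smoothness assumption, and it becomes weaker as $k$ grows. Some restriction is needed: $F(v)=v^a$ admits constant revenue exactly when $a(k-1)\ge1$ (Corollary~\ref{cor:constant}). The theorem extends to position auctions and reserve prices.

The key step is a rearrangement inequality. Exempting losers creates a constraint for every measurable set of types, and we show that the constraints for upper intervals imply all the others.

\paragraph{Beyond Symmetry.} For arbitrary independent values and any implementable allocation, we show that one rule minimizes all convex risk measures, under interim IR and under ex-post IR alike. The optimal rules are exactly those that assign an index to each type and collect from higher indices first (Theorems~\ref{thm:opt} and~\ref{thm:exist}). This extends the single-item, interim IR results of \citet[Theorems 3.5 and 3.6]{BMPSV} and removes their assumption that interim payments are continuous and strictly increasing. Under interim IR we also obtain the optimal revenue distribution explicitly (Corollary~\ref{cor:asym}).

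\paragraph{Ex-Post IR.} For three uniform bidders and two items, we give the optimal payments in closed form (Theorem~\ref{thm:three}). Revenue takes a single value with probability $0.968$, and its variance is about one eighteenth of that under winner-pays-bid. For two items and any number of uniform bidders, we reduce the optimal revenue distribution to a one-dimensional maximization (Theorem~\ref{thm:two}). We show that this reduction fails for some regular distributions. Finally, we answer a closing question of \citet{BMPSV}: winner-pays-bid is safer than the Vickrey--Clarke--Groves (VCG) mechanism for every convex risk measure when items are identical, but not in position auctions.

\subsection{Related Work}

The closest work is \citet{BMPSV}, whose model we adopt. Our optimality condition extends their complementary slackness argument to bounded payments. \citet{SY} study a risk-averse seller who also chooses the allocation; we hold the allocation fixed.

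If losers may be charged, a constant-revenue rule divides a fixed bill among the bidders, just as a single-item auction divides an item. Our condition for constant revenue is then the inequality of \citet{Border} applied to $z/\bar R$. See \citet{CKM} for a network-flow treatment of that inequality, and \citet{AKS} for a one-dimensional test in the asymmetric case. Border's theorem does not say that the bill can be confined to the winners, which is what we prove.

That one solution minimizes every convex cost is familiar from network flows \citep{Veinott,Megiddo} and load balancing \citep{Hajek}. Section~\ref{sec:general} adapts this idea to auctions with a continuum of types. Its max formula and equality argument are modeled on the variational formula for balanced loads of \citet{AS}. For $k=2$, our sufficient condition for constant revenue is the quasi-regularity studied by \citet{FJ}, who trace it to Hartline and Roughgarden.

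\section{Model and Preliminary Results}

\subsection{Setup and Auction Mechanisms}

\paragraph{Setup.} There are $n\ge2$ risk-neutral bidders with independent private values. Bidder $i$'s value $v_i$ lies in an interval of types with left endpoint $0$. It has a continuous distribution function $F_i$ and a finite second moment. The quantile $q_i=F_i(v_i)$ is uniform on $[0,1]$. Order statistics are listed from the top, so $v_{(1)}$ is the highest value. We write $y_+=\max\{y,0\}$ and $|S|$ for Lebesgue measure. All sets and functions are Borel.

\paragraph{Auctions.} By the revelation principle we consider direct mechanisms. The allocation $A_i\in[0,1]$ and the payment $P_i\ge0$ are functions of the reports and of an independent random seed. With $k$ identical items, $A_i\in\{0,1\}$ and $\sum_iA_i\le k$; fractional values serve for position auctions. We fix an implementable allocation, meaning that each $x_i(v)=\E[A_i\mid v_i=v]$ is non-decreasing. Revenue is $R=\sum_iP_i$.

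\subsection{Revenue Equivalence and Admissible Payments}

By \citet{Myerson}, a non-negative payment rule is Bayesian incentive compatible and interim IR if and only if, for all $i$ and $v$,
\begin{equation}\label{eq:ret}\tag{RET}
\E[P_i\mid v_i=v]=z_i(v):=v\,x_i(v)-\int_0^vx_i(s)\,ds .
\end{equation}
Each $z_i$ is non-decreasing, and all such rules have the same expected revenue $\bar R=\sum_i\E[z_i(v_i)]$. The \emph{winner-pays-bid} (WPB) rule charges $A_ib_i(v_i)$, where
\begin{equation}\label{eq:bid}
b_i(v)=\frac{z_i(v)}{x_i(v)}=\int_0^v\Big(1-\frac{x_i(s)}{x_i(v)}\Big)ds ,
\end{equation}
with $b_i(v)=0$ if $x_i(v)=0$. The integral shows that $b_i$ is non-decreasing and that $b_i(v)\le v$.

We express participation constraints through \emph{caps} $c_i\in[v_iA_i,\infty]$, which may depend on the values and the seed. A rule is \emph{admissible} if it satisfies \eqref{eq:ret} and $0\le P_i\le c_i$. The WPB rule is always admissible. Three choices of caps matter to us:
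\begin{itemize}
\item \emph{interim IR}, where $c_i=\infty$;
\item \emph{winners only}, where $c_i=\infty$ if $A_i>0$ and $c_i=0$ otherwise;
\item \emph{ex-post IR}, where $c_i=v_iA_i$.
\end{itemize}

\subsection{Risk Minimization}

An admissible rule is \emph{risk-minimal} if it minimizes $\E[g(R)]$ among admissible rules for every convex $g:\R\to\R$. We call $\E[(r-R)_+]$ the \emph{shortfall} at level $r$. For integrable $X$ and $Y$ with equal means, $\E[g(X)]\le\E[g(Y)]$ for all convex $g$ if and only if $\E[(r-X)_+]\le\E[(r-Y)_+]$ for all $r$ \citep[Theorem 3.A.1]{SS}. A rule is therefore risk-minimal if and only if it minimizes the shortfall at every level $r>0$. Its revenue is almost surely constant if and only if its shortfall at $\bar R$ is zero.

\section{Risk-Minimizing Payments in General Environments}\label{sec:general}

In this section the distributions, the implementable allocation and the caps are arbitrary.

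\subsection{Optimality and Existence}

Let $T=(T_1,\dots,T_n)$ be a profile of sets of types. Bidders outside $T$ cannot pay more than their caps, while the expected payments of bidders inside $T$ are fixed by \eqref{eq:ret}. Accordingly, define
\[
C_T=\sum_{i:\,v_i\notin T_i}c_i,\qquad
\Phi_r(T)=\E[(r-C_T)_+]-\sum_i\E\big[z_i(v_i)\one\{v_i\in T_i\}\big].
\]

\begin{lemma}\label{lem:weak}
Every admissible rule satisfies $\E[(r-R)_+]\ge\Phi_r(T)$ for all $r>0$ and all $T$. If equality holds, then almost surely $R\ge r$ on $\{C_T\ge r\}$ and $R\le r$ on $\{C_T<r\}$.
\end{lemma}

\begin{proof}
Let $Y=\sum_{i:\,v_i\in T_i}P_i$. Since $R\le C_T+Y$ and $Y\ge0$,
\begin{equation}\label{eq:pointwise}
(r-C_T)_+\le(r-R)_++Y .
\end{equation}
Taking expectations and using \eqref{eq:ret} proves the inequality. In the case of equality, \eqref{eq:pointwise} is almost surely an equality. If $C_T\ge r$, this forces $R\ge r$. If $C_T<r$, it gives $Y\le r-C_T$, so $R\le r$.
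\end{proof}

We call $P$ an \emph{index rule} if there are functions $\pi_i$ from types to $[0,\infty]$ such that, almost surely,
\begin{equation}\label{eq:index}
\pi_i(v_i)>R\ \Longrightarrow\ P_i=c_i,\qquad\qquad \pi_i(v_i)<R\ \Longrightarrow\ P_i=0 .
\end{equation}
Such a rule charges bidders up to their caps, in decreasing order of index, and stops once revenue reaches the current bidder's index. With infinite caps, revenue equals the largest index, as in \citet[Theorem 3.5]{BMPSV}. Indices may tie with positive probability, and the tied bidders must then share the bill so that \eqref{eq:ret} holds.

\begin{theorem}[Optimality Condition]\label{thm:opt}
Every admissible index rule is risk-minimal. Its shortfall at each level $r>0$ equals $\max_T\Phi_r(T)$, and the maximum is attained at $T_i=\{\pi_i<r\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:weak}, it suffices to show that \eqref{eq:pointwise} is an equality for this $T$. If $R<r$, every bidder outside $T$ has index above $R$ and pays her cap. Then $R=C_T+Y$, and both sides equal $r-C_T$. If $R\ge r$, every bidder inside $T$ has index below $R$ and pays nothing. Then $Y=0$ and $C_T\ge R\ge r$, so both sides vanish.
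\end{proof}

\begin{theorem}[Existence]\label{thm:exist}
An admissible index rule exists. Every variance-minimizing admissible rule is an index rule, and any two of them have the same revenue almost surely. If values are i.i.d.\ and the allocation and caps treat the bidders symmetrically as functions of the values (up to ties), then one such rule uses the same index function for all bidders.
\end{theorem}

\begin{proof}
\emph{Step 1 (a variance minimizer).} Let $\mathcal K\subset(L^2)^n$ consist of the rules that satisfy $0\le P_i\le c_i$ almost surely and \eqref{eq:ret} for almost every type. This set is closed and convex, and it contains the WPB rule. The functional $\E[R^2]$ is convex and continuous. Its sublevel sets in $\mathcal K$ are bounded, since $0\le P_i\le R$. By weak compactness it has a minimizer $P^*$, and by strict convexity the revenue $R^*$ is the same for all minimizers.

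Choose a finite version of $P^*$ that obeys the caps everywhere. On the null set of types of bidder $i$ for which \eqref{eq:ret} fails, charge her the WPB payment instead. This does not affect the other bidders' constraints, so we may take $P^*$ to be admissible.

\medskip\noindent\emph{Step 2 (the indices).} Fix any minimizer $P^*$ and a bidder $i$, and put $O=\sum_{j\ne i}P^*_j$. For $y\in[0,\infty]$, let
\[
h(v,y)=\E\big[\min\{c_i,(y-O)_+\}\mid v_i=v\big].
\]
This is non-decreasing and continuous in $y$. It rises from $h(v,0)=0$ to $h(v,\infty)=\E[c_i\mid v_i=v]\ge z_i(v)$. Let $\pi_i(v)$ be the least $y\in[0,\infty]$ with $h(v,y)=z_i(v)$. It is measurable because $\{\pi_i\le y\}=\{h(\cdot,y)\ge z_i\}$. The payment $Q=\min\{c_i,(\pi_i(v_i)-O)_+\}$ satisfies \eqref{eq:ret} and the cap, and
\begin{equation}\label{eq:fill}
\pi_i(v_i)>O+Q\ \Longrightarrow\ Q=c_i,\qquad\qquad \pi_i(v_i)<O+Q\ \Longrightarrow\ Q=0 .
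\end{equation}

\medskip\noindent\emph{Step 3 ($P^*_i=Q$).} Condition on $v_i=v$. If $\pi_i(v)=\infty$, then $P_i^*\le c_i=Q$ and the two have the same finite mean, so they coincide. If $\pi_i(v)<\infty$, then \eqref{eq:fill} gives $(O+Q-\pi_i(v))(P^*_i-Q)\ge0$, and hence
\[
(O+P_i^*)^2\ge(O+Q)^2+(P^*_i-Q)^2+2\pi_i(v)(P^*_i-Q).
\]
The last term has conditional mean zero. Integrating over $v$, we get
\[
\E[(R^*)^2]\ge\E[(O+Q)^2]+\E[(P_i^*-Q)^2].
\]
Replacing $P_i^*$ by $Q$ therefore gives another element of $\mathcal K$, and minimality forces $P_i^*=Q$ almost surely. Now \eqref{eq:fill} is \eqref{eq:index}.

In the symmetric case, average $P^*$ over the seed and over all relabelings of the bidders. By convexity the result is again a minimizer. For this minimizer $h$ does not depend on $i$, so neither does $\pi_i$.
\end{proof}

Thus variance-minimizing rules, risk-minimal rules and admissible index rules are the same objects.

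\subsection{Interim IR with Asymmetric Bidders}

When all caps are infinite, the maximum over sets can be evaluated. For $t,u\in[0,1]$, define
\[
Z_i(t)=\int_0^tz_i(F_i^{-1}(q))\,dq,\qquad
\Gamma(u)=\min\Big\{\sum_iZ_i(t_i):t_1,\dots,t_n\in[0,1],\ \prod_it_i=u\Big\}.
\]
Let $\breve\Gamma$ be the convex envelope of $\Gamma$, that is, its greatest closed convex minorant.

\begin{corollary}\label{cor:asym}
Under interim IR, the risk-minimal revenue has quantile function $\breve\Gamma'$. It is constant if and only if $\sum_iZ_i(t_i)\ge\bar R\prod_it_i$ for all $t_1,\dots,t_n\in[0,1]$.
\end{corollary}

\begin{proof}
If $t_i=\P[v_i\in T_i]$, then $\E[(r-C_T)_+]=r\prod_it_i$. Since $z_i$ is non-decreasing, $\E[z_i(v_i)\one\{v_i\in T_i\}]\ge Z_i(t_i)$, with equality when $T_i$ consists of the lowest types. The minimal shortfall is thus $\max_u[ru-\Gamma(u)]$; for $r\le0$ both quantities are zero. Taking $r=\bar R$ proves the second claim.

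If $\xi$ is the quantile function of the optimal revenue, the same shortfall equals $\int_0^1(r-\xi)_+=\max_u[ru-\int_0^u\xi]$. So the continuous convex function $u\mapsto\int_0^u\xi$ has the same Legendre transform as $\Gamma$, and it equals $\breve\Gamma$.
\end{proof}

\begin{example*}
Without symmetry, regularity does not guarantee constant revenue. Allocate two items efficiently among three bidders with values in $[0,1]$. Bidders 1 and 2 are uniform, and $F_3(v)=(1+\varepsilon)v/(v+\varepsilon)$. The virtual value of bidder 3 is $(v^2+2\varepsilon v-\varepsilon)/(1+\varepsilon)$, which is increasing. Her interim payment tends to $\E[\min\{v_1,v_2\}]=1/3$ as $v_3\to1$, while $\bar R\le2\E[v_3]\to0$ as $\varepsilon\to0$. For small $\varepsilon$, she alone must sometimes pay more than $\bar R$.
\end{example*}

\section{Multi-Item Auctions with I.I.D.\ Values}

We now allocate $k<n$ identical items efficiently, and all values have distribution $F$. We label types by quantiles and write $v(q)=F^{-1}(q)$. A bidder wins when at least $n-k$ rivals lie below her, so
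\begin{equation}\label{eq:xz}
x(q)=\P[\mathrm{Bin}(n-1,q)\ge n-k],\qquad z(q)=\int_0^qv(s)\,x'(s)\,ds,
\end{equation}
where $x'(s)=(n-k)\binom{n-1}{k-1}s^{n-k-1}(1-s)^{k-1}$. Put $Z(t)=\int_0^tz$, so that $\bar R=nZ(1)$. When $T_1=\dots=T_n$, we write $T$ for the common set.

\subsection{Interim Individually Rational Mechanisms}

\subsubsection{Illustrative Example}

Take $n=3$, $k=2$ and the irregular distribution $F(v)=\sqrt v$ on $[0,1]$. Then $z(q)=\frac23q^3-\frac12q^4$ and $\bar R=\frac15$. All three quantiles lie below $t$ with probability $t^3$. Types below $t$ pay a total of only $3Z(t)\le t^4/2$ in expectation. For small $t$ they cannot supply revenue $\frac15$ on this event, so constant revenue is impossible.

One admissible rule charges only the highest bidder, who pays $z(q)/q^2=\frac23q-\frac12q^2$. This amount first rises and then falls. Theorem~\ref{thm:main} says that the optimal revenue follows it up to the root $t\approx0.474$ of $6t^3+7t^2+8t=6$, and then stays at about $0.204$. It also says that the two winners can supply this revenue between them.

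\subsubsection{Optimal Payment Rule for Arbitrary Distributions}

Define
\[
H(u)=nZ(u^{1/n})\quad\text{for }u\in[0,1],\qquad\qquad \pi(q)=\breve H'(q^n),
\]
where $\breve H$ is the convex envelope of $H$. Since $H'(q^n)=z(q)/q^{n-1}$, the function $\pi$ is the ironed version of $z(q)/q^{n-1}$.

\begin{theorem}\label{thm:main}
In every i.i.d.\ environment with $1\le k<n$, the efficient allocation is implemented by a non-negative, interim IR payment rule under which losers pay nothing and
\[
R=\pi(q_{(1)})\quad\text{almost surely.}
\]
For every convex $g$, this rule minimizes $\E[g(R)]$ among all non-negative, interim IR rules that implement the allocation, including those that charge losers. The minimal variance is $\int_0^1\breve H'(u)^2\,du-\bar R^2$. It is zero if and only if
\begin{equation}\label{eq:border}
nZ(t)\ge\bar R\,t^n\qquad\text{for all }t\in[0,1].
\end{equation}
\end{theorem}

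For $k=1$, the function $z(q)/q^{n-1}$ is the first-price bid and needs no ironing, so we recover \citet[Theorem 3.3]{BMPSV}. The proof rests on two lemmas. The first slides a set of types upward until its gaps are closed.

\begin{lemma}[Compression]\label{lem:compress}
For $S\subseteq[0,1]$, let $\tau(q)=1-|S\cap(q,1]|$, so that $q\le\tau(q)\le1$. For every integrable $D:[0,1]\to\R$ and every non-decreasing $\theta:[0,1]\to[0,1]$,
\[
\int_S\theta\big(q/\tau(q)\big)\,D(\tau(q))\,dq\ \le\ \max_{t\in[0,1]}\int_t^1D(s)\,ds .
\]
\end{lemma}

\begin{proof}
The difference $\tau(q)-q=|(q,1]\setminus S|$ is non-increasing, so $q/\tau(q)$ is non-decreasing on $(0,1]$. For each $y\in(0,1)$, the set where $\theta(q/\tau(q))>y$ is therefore an interval $(a_y,1]$, up to an endpoint. The map $\tau$ is Lipschitz and non-decreasing, with $\tau(1)=1$ and $\tau'=\one_S$ almost everywhere. By Fubini's theorem and a change of variables, the left side equals
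\[
\int_0^1\int_{S\cap(a_y,1]}D(\tau(q))\,dq\,dy=\int_0^1\int_{\tau(a_y)}^1D(s)\,ds\,dy .
\]
Each inner integral is at most the stated maximum.
\end{proof}

\begin{lemma}\label{lem:key}
For $S\subseteq[0,1]$, let $w(S)$ be the probability that at least one of the $k$ highest quantiles lies in $S$. For every $r\ge0$,
\[
n\int_Sz(q)\,dq-r\,w(S)\ \le\ \max_{t\in[0,1]}\Big[n\int_t^1z(q)\,dq-r(1-t^n)\Big].
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (a formula for $w$).} Write $\tau=\tau(q)$. The event in question occurs exactly when some bidder lies in $S$ and the highest such bidder wins. A bidder at $q\in S$ is the highest in $S$ with probability $\tau^{n-1}$. Given this, her rivals lie below her independently, each with probability $q/\tau$. Hence
\[
w(S)=n\int_S\tau^{n-1}x(q/\tau)\,dq .
\]

\noindent\emph{Step 2 ($x(ab)\le x(a)x(b)$ for $a,b\in[0,1]$).} Give each of $n-1$ rivals two coins, with biases $a$ and $b$, and toss all coins independently. With probability $x(ab)$, at least $n-k$ rivals get two heads. In that case at least $n-k$ of the first coins show heads, and so do at least $n-k$ of the second coins. These two events are independent and have probabilities $x(a)$ and $x(b)$.

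\medskip\noindent\emph{Step 3 (compression).} By \eqref{eq:bid}, $z/x$ is non-decreasing. Together with Step 2, this gives
\[
z(q)\le\frac{x(q)}{x(\tau)}\,z(\tau)\le x(q/\tau)\,z(\tau).
\]
Therefore
\[
n\int_Sz-r\,w(S)\le n\int_Sx(q/\tau)\big[z(\tau)-r\tau^{n-1}\big]dq .
\]
Now apply Lemma~\ref{lem:compress} with $\theta=x$ and $D(s)=n[z(s)-rs^{n-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1 (optimality).} Let $P^*$ be a symmetric admissible index rule for the winners-only caps, as given by Theorem~\ref{thm:exist}. Fix $r>0$. By Theorem~\ref{thm:opt}, its shortfall is $\Phi_r(T)$ for some common set $T$, whose complement we call $S$. Here $C_T=\infty$ if some winner lies in $S$, and $C_T=0$ otherwise. By Lemma~\ref{lem:key},
\[
\E[(r-R^*)_+]=r-r\,w(S)-\bar R+n\int_Sz\ \le\ \max_t\,[\,rt^n-nZ(t)\,].
\]
Conversely, apply Lemma~\ref{lem:weak} with infinite caps and $T=[0,t]$. It shows that every non-negative rule satisfying \eqref{eq:ret} has shortfall at least $rt^n-nZ(t)$. So $P^*$ is risk-minimal even when losers may be charged, and
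\begin{equation}\label{eq:shortfall}
\E[(r-R^*)_+]=\max_t\,[\,rt^n-nZ(t)\,].
\end{equation}
Taking $r=\bar R$ shows that revenue is constant exactly when \eqref{eq:border} holds.

\medskip\noindent\emph{Step 2 (the revenue).} Let $t_r$ attain the maximum in \eqref{eq:shortfall}. By the equality case of Lemma~\ref{lem:weak} with infinite caps, almost surely $R^*\le r$ when $q_{(1)}<t_r$, and $R^*\ge r$ when $q_{(1)}>t_r$. The point $t_r^n$ maximizes $ru-H(u)$, and hence also $ru-\breve H(u)$. So $\pi\le r$ below $t_r$ and $\pi\ge r$ above it.

It follows that, almost surely, no positive rational lies strictly between $R^*$ and $\pi(q_{(1)})$. Both are non-negative, so they are equal. The variance formula holds because $q_{(1)}^n$ is uniform.
\end{proof}

The proof uses only one property of the interim payment, namely that $z/x$ is non-decreasing. It therefore applies to other allocations.

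\begin{corollary}\label{cor:position}
Fix weights $\alpha_1\ge\dots\ge\alpha_k>0$ with $\alpha_1\le1$ and $k<n$, and a reserve price $\rho\ge0$. For $j\le k$, give $\alpha_j$ to the $j$-th highest bidder if her value is at least $\rho$, and give nothing to anyone else. Theorem~\ref{thm:main} holds for this allocation, with $z$ its interim payment.
\end{corollary}

\begin{proof}
Let $x_\alpha$ be the interim allocation, and keep $x$ as in \eqref{eq:xz}. Above the reserve, $x_\alpha(q)/x(q)=\E[\alpha_{I+1}\mid I\le k-1]$, where $I\sim\mathrm{Bin}(n-1,1-q)$. The conditional law of $I$ decreases with $q$ in the likelihood ratio order, so this ratio is non-decreasing. So is $z/x_\alpha$, by \eqref{eq:bid}, and $z=0$ below the reserve. Hence $z/x$ is non-decreasing. Repeat the proof with infinite caps for the $k$ highest bidders and zero caps for the others. Types below the reserve have $z=0$, so their payments can be set to zero.
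\end{proof}

\subsubsection{Distributions That Admit Constant Revenue}

We return to identical items without a reserve. A distribution with a positive density $f$ on an interval is \emph{regular} if $\phi(v)=v-(1-F(v))/f(v)$ is non-decreasing. A distribution is \emph{quasi-regular} if $v(q)(1-q)/q$ is non-increasing \citep{FJ}.

\begin{corollary}\label{cor:constant}
Let $2\le k<n$. Constant revenue can be collected from the winners alone whenever
\[
y(q)=v(q)\Big(\frac{1-q}{q}\Big)^{k-1}
\]
is non-increasing on $(0,1)$. In particular:
\begin{enumerate}
\item[(a)] it can be collected for every regular or quasi-regular distribution;
\item[(b)] it can be collected for every density $f$ on $[0,\bar v]$ with $\sup f\le(k-1)\inf f$;
\item[(c)] for $F(v)=v^a$ on $[0,1]$, it can be collected if and only if $a(k-1)\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:xz}, $z'(s)$ is a positive constant times $s^{n-2}y(s)$. So $z(q)/q^{n-1}$ is a positive constant times $\int_0^1s^{n-2}y(sq)\,ds$, which is non-increasing in $q$. Thus $H$ is concave and lies above its chord, which is \eqref{eq:border}.

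For (a), quasi-regularity clearly makes $y$ non-increasing. If $F$ is regular, then $(1-q)v(q)$ has derivative $-\phi(v(q))$. It is therefore concave and non-negative, so $F$ is quasi-regular.

For (b), $v'(q)\le1/\inf f$ and $v(q)\ge q/\sup f$. Hence $(\log y)'\le\frac{k-1}{q}-\frac{k-1}{q(1-q)}\le0$ almost everywhere, and $\log y$ is locally Lipschitz.

For (c), $y(q)=q^{1/a-(k-1)}(1-q)^{k-1}$ is non-increasing when $a(k-1)\ge1$. Otherwise $Z(t)=O(t^{n-k+1+1/a})=o(t^n)$ as $t\to0$, and \eqref{eq:border} fails.
\end{proof}

Part (a) contains \citet[Theorem 4.2]{BMPSV}. By part (b), any positive continuous density on $[0,\bar v]$ admits constant revenue once there are enough items, whatever the number $n>k$ of bidders. Part (c) shows that the exponent $k-1$ in $y$ cannot be increased.

\subsection{Ex-Post Individually Rational Mechanisms}\label{sec:expost}

Theorems~\ref{thm:opt} and~\ref{thm:exist} characterize the optimal ex-post IR rule for any number of items. We now make this explicit for two items and uniform values. The proofs are in the appendix.

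\subsubsection{Three Uniform Bidders}

Let $r^*\approx0.50403$ be the unique root in $[\frac12,\frac35]$ of
\begin{equation}\label{eq:root}
r=\frac12+\frac{r^4}{16}+\frac{27}{16}\Big(r-\frac12\Big)^4 .
\end{equation}
Set $t^*=\frac32(r^*-\frac12)$ and $\sigma(v)=\min\{\frac12+\frac23v,\ r^*\}$, and define
\[
\lambda(v)=\begin{cases}
\dfrac{2v(v-t^*)_+}{3(1-r^*)}, & v\le r^*/2,\\[2ex]
\dfrac{v-\frac53v^2-(r^*-v)^2}{2(1-r^*)}, & r^*/2<v\le r^*,\\[2ex]
\dfrac v4+\dfrac{(2r^*-1)(1+2v)}{12v}, & v>r^*.
\end{cases}
\]

\begin{theorem}\label{thm:three}
Let $n=3$ and $k=2$, with values uniform on $[0,1]$. Charge the loser nothing, and charge the two winners
\begin{align*}
P_{(1)}&=\min\{v_{(1)},r^*\}-\lambda(v_{(2)})\one\{v_{(1)}>r^*\},\\
P_{(2)}&=\min\{v_{(2)},(\sigma(v_{(2)})-v_{(1)})_+\}+\lambda(v_{(2)})\one\{v_{(1)}>r^*\}.
\end{align*}
This rule is admissible and risk-minimal under ex-post IR. Its revenue satisfies $R\le r^*$ and
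\[
\P[R\le r]=\frac{r^3}{4}+\frac{27}{4}\Big(r-\frac12\Big)_+^3\qquad\text{for }0\le r<r^*.
\]
The minimal variance is $\frac1{40}\big[(r^*)^5+27(r^*-\frac12)^5\big]-(r^*-\frac12)^2\approx0.000797$.
\end{theorem}

The optimal second moment is thus about $0.25080$. \citet[Appendix F]{BMPSV} report $0.26431$ for WPB and about $0.255$ for the optimum of a discretized program.

\subsubsection{Any Number of Bidders}

For two items and uniform values on $[0,1]$, the maximum in Theorem~\ref{thm:opt} is again attained by a threshold.

\begin{theorem}\label{thm:two}
Let $k=2$ and $n\ge3$, with values uniform on $[0,1]$. Under ex-post IR, the risk-minimal revenue satisfies, for every $r>0$,
\[
\E[(r-R^*)_+]=\max_{t\in[0,1]}\Big\{\E\Big[\Big(r-\sum_{j=1}^2v_{(j)}\one\{v_{(j)}>t\}\Big)_+\Big]-(n-2)t^n+\frac{(n-1)(n-2)}{n+1}t^{n+1}\Big\}.
\]
\end{theorem}

Given Theorem~\ref{thm:main}, one might expect thresholds to suffice under ex-post IR for all regular distributions. They do not.

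\begin{proposition}\label{prop:nothreshold}
Let $k=2$ and $n=5$, with values uniform on $[1,2]$. Under ex-post IR and for $r$ slightly below $3$, no set of quantiles $[0,t]$ maximizes $\Phi_r$. Hence no admissible index rule has a common non-decreasing index.
\end{proposition}

\subsection{Winner-Pays-Bid versus VCG}

\citet[Theorem 4.3]{BMPSV} show that WPB has no more revenue variance than the $(k+1)$-st price auction. They ask whether the ranking holds for other risk measures and for heterogeneous items. The first part below is their argument, with Jensen's inequality in place of Cauchy--Schwarz.

\begin{proposition}
With $k$ identical items, $\E[g(R)]$ is no larger under WPB than under VCG, for every convex $g$. In position auctions with i.i.d.\ uniform values, WPB can have the larger variance.
\end{proposition}

\begin{proof}
Let $p=v_{(k+1)}$. VCG has revenue $kp$, and \eqref{eq:ret} gives $b(v_i)=\E[p\mid v_i,A_i=1]$. Since $\sum_iA_i=k$, two applications of Jensen's inequality give
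\[
\E\Big[g\Big(\sum_iA_ib(v_i)\Big)\Big]\le\frac1k\sum_i\E[A_i\,g(kb(v_i))]\le\frac1k\sum_i\E[A_i\,g(kp)]=\E[g(kp)].
\]

For the second claim, take three bidders uniform on $[0,1]$ and three positions with weights $1,1-\varepsilon,1-\varepsilon$. The interim allocation is $1-\varepsilon+\varepsilon v^2$, and $z(v)=\frac23\varepsilon v^3$. VCG revenue is $\varepsilon v_{(2)}$, with variance $\varepsilon^2/20$. As $\varepsilon\to0$, WPB revenue divided by $\varepsilon$ converges uniformly to $\frac23\sum_iv_i^3$, whose variance is $\frac3{28}>\frac1{20}$.
\end{proof}

\section{Conclusion}

With i.i.d.\ values and interim IR, the least risky revenue is given by one ironing formula for all distributions and all numbers of items, and the seller gains nothing by charging losers. With asymmetric values or ex-post IR, a single rule still minimizes every convex risk measure, and it is an index rule.

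Two questions remain. Theorem~\ref{thm:main} gives total revenue in closed form, but it obtains the division among winners from a convex program. A formula for that division, like the one \citet{BMPSV} give in the regular case, would be useful. Under ex-post IR, we have explicit solutions only for two items and uniform values on $[0,1]$, and we do not know whether Theorem~\ref{thm:two} extends to $k\ge3$.

\appendix

\section{Proof of Theorem~\ref{thm:three}}

Write $r=r^*$, $t=t^*$ and $y_j=v_{(j)}$. The right side of \eqref{eq:root} has derivative less than $1$ on $[\frac12,\frac35]$, so the root is unique. Substitution shows that $0.504<r<0.505$. The required interim payment is $z(v)=v^2-\frac23v^3$.

\medskip\noindent\emph{Step 1 (payments without the transfer).} If the terms in $\lambda$ are omitted, type $v$ pays in expectation
\[
v^2\min\{v,r\}+2v\int_v^1\min\{v,(\sigma(v)-p)_+\}\,dp .
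\]
When $v\le r/2$, we have $\sigma(v)\ge2v$ and this equals $2v^2\sigma(v)-2v^3$. For $v\le t$, that is exactly $z(v)$. For $v>t$, we have $\sigma(v)=r$, and the expected payment is $z(v)-D(v)$, where
\[
D(v)=\begin{cases}
\frac43v^2(v-t), & v\le r/2,\\
v^2-\frac53v^3-v(r-v)^2, & r/2<v\le r,\\
v^2(1-r-\frac23v), & v>r.
\end{cases}
\]
Using $\frac43t=2r-1$, direct integration gives $3\int_0^1D=\frac12-r+\frac{r^4}{16}$ and $3\int_0^tD=-\frac{t^4}3$. Since $\frac{t^4}{3}=\frac{27}{16}(r-\frac12)^4$, equation \eqref{eq:root} says that
\begin{equation}\label{eq:balance}
\int_t^1D(v)\,dv=0 .
\end{equation}

\noindent\emph{Step 2 (the transfer restores \eqref{eq:ret}).} Types $v\le t$ are unaffected by the transfer. A type $v\in(t,r]$ pays an extra $2v(1-r)\lambda(v)=D(v)$ in expectation, as required.

Let $\Lambda(v)=\int_0^v2s\lambda(s)\,ds$. A type $v>r$ pays an extra $(1-v)\Lambda'(v)$ as second bidder and saves $\Lambda(v)$ as first bidder. We thus need $\big((1-v)\Lambda(v)\big)'=D(v)$ for $v>r$. This equation is solved by
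\[
\hat\Lambda(v)=-\frac1{1-v}\int_v^1D=\frac{1+v+v^2+v^3}{6}-\frac{(1-r)(1+v+v^2)}{3}.
\]
Differentiating gives $\hat\Lambda'(v)=2v\lambda(v)$. By \eqref{eq:balance}, $\hat\Lambda(r)=\frac1{1-r}\int_t^rD=\Lambda(r)$. So $\Lambda=\hat\Lambda$ on $[r,1]$, and \eqref{eq:ret} holds.

\medskip\noindent\emph{Step 3 (the caps).} The transfer is active only when $y_1>r$, in which case the other terms of $P_{(1)}$ and $P_{(2)}$ are $r$ and $0$. It therefore suffices to show that $0\le\lambda(v)\le\min\{v,r\}$.

On $[t,r/2]$ we have $0\le D(v)/v^2\le\frac23r$. On $(r/2,r]$ we have $(r-v)^2\le v(r-v)$, so $1-\frac53r\le D(v)/v^2\le1-\frac56r$. In both cases $0\le D(v)\le2(1-r)v^2$, which gives $0\le\lambda(v)\le v$. For $v>r$, we have $0\le\lambda(v)\le\frac14+\frac{2r-1}{3}<r$.

\medskip\noindent\emph{Step 4 (optimality).} The revenue is
\[
R=\max\big\{\min\{y_1,r\},\ \min\{y_1+y_2,\sigma(y_2)\}\big\}\le\sigma(y_1)\le r .
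\]
We check \eqref{eq:index} with the common index $\sigma$. It holds trivially for the loser, whose cap is zero. If a winner's index exceeds $R$, then $R<r$, so $y_1<r$ and $P_{(1)}=y_1$. If $\sigma(y_2)>R$, then also $R=y_1+y_2$, so $P_{(2)}=y_2$. The first bidder's index is never below $R$. If $\sigma(y_2)<R$, then $y_2<t$ and $y_1>\sigma(y_2)$, so $P_{(2)}=0$. By Theorem~\ref{thm:opt}, the rule is risk-minimal.

\medskip\noindent\emph{Step 5 (the distribution).} Fix $s\in(0,r)$ and put $t_s=\frac32(s-\frac12)_+$. Up to a null set, $R\le s$ exactly when $y_1+y_2\le s$, or when $y_2\le t_s$ and $s-y_2<y_1\le s$. The pair $(y_1,y_2)$ has density $6y_2$ on $\{y_1>y_2\}$, so these disjoint events have probabilities $s^3/4$ and $2t_s^3$. This gives the stated distribution. The variance follows from $\E[R]=\frac12$ and $\E[(r-R)^2]=2\int_0^r(r-s)\P[R\le s]\,ds$.\qed

\section{Proof of Theorem~\ref{thm:two}}

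Here $v(q)=q$ and $z(q)=(n-2)q^{n-1}-\frac{(n-1)(n-2)}nq^n$. The expression in braces is $\Phi_r([0,t])$. By Theorems~\ref{thm:opt} and~\ref{thm:exist}, it suffices to show that $\Phi_r(T)\le\max_t\Phi_r([0,t])$ for every common set $T$. Let $S$ be the complement of $T$, and let $\tau=\tau(q)$ be as in Lemma~\ref{lem:compress}. Put $r_0=(n-2)/n$.

\medskip\noindent\emph{Step 1 (an integral formula).} We have $\Phi_r(T)=r-\bar R+n\int_Sz-\E[\min\{r,C_T\}]$. Split $\min\{r,C_T\}$ among the winners in $S$ as follows. A winner $q\in S$ with no member of $S$ above her contributes $\min\{q,r\}$. Type $q$ is in this situation with probability $q^{n-2}[(n-1)\tau-(n-2)q]$. A winner $q\in S$ who is second to some $p\in S$ contributes $\min\{q,(r-p)_+\}$.

With $e_q(y)=\min\{1,y_+/q\}$, we obtain $\Phi_r(T)=r-\bar R+n\int_SD_S(q)\,dq$, where
\begin{align*}
\frac{D_S(q)}{q^{n-1}}&=n-2-G_\tau(q)-(n-1)\int_{S\cap(q,1]}e_q(r-p)\,dp,\\
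G_\tau(s)&=(n-1)r_0s+\big[(n-1)\tau-(n-2)s\big]e_s(r).
\end{align*}
Let $D=D_{[0,1]}$. Then $\Phi_r([0,t])=r-\bar R+n\int_t^1D$, and
\[
\frac{D(\tau)}{\tau^{n-1}}=n-2-G_\tau(\tau)-(n-1)\int_\tau^1e_\tau(r-p)\,dp .
\]

\noindent\emph{Step 2 ($r\ge r_0$).} For fixed $\tau$, the continuous function $G_\tau$ is non-increasing on $(0,\tau]$. Indeed, its derivative is $-r_0$ for $s<r$, and $(n-1)(r_0-r\tau/s^2)\le0$ for $r<s\le\tau$. Hence $G_\tau(q)\ge G_\tau(\tau)$.

Next, $e_q\ge e_\tau$, the function $p\mapsto e_\tau(r-p)$ is non-increasing, and $|S\cap(q,1]|=1-\tau$. So
\[
\int_{S\cap(q,1]}e_q(r-p)\,dp\ge\int_\tau^1e_\tau(r-p)\,dp .
\]
Together these give $D_S(q)\le(q/\tau)^{n-1}D(\tau)$. Lemma~\ref{lem:compress} with $\theta(a)=a^{n-1}$ completes this case.

\medskip\noindent\emph{Step 3 ($r<r_0$).} At level $r_0$, bounding $e_q(r_0-p)$ by $\one\{p<r_0\}$ gives
\[
\frac{D(q)}{q^{n-1}}\ge n-2-(n-1)r_0q-\min\{q,r_0\}-(n-1)(r_0-q)_+ .
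\]
The right side equals $r_0(1+q)$ for $q<r_0$ and $(n-1)r_0(1-q)$ for $q\ge r_0$. So $D\ge0$, and by Step 2 the empty set maximizes $\Phi_{r_0}$.

With $W=v_{(1)}+v_{(2)}$, this means that $\E[(r_0-R^*)_+]=\E[(r_0-W)_+]$. Since $R^*\le W$, we have $R^*=W$ almost surely on $\{R^*<r_0\}$. For every $r<r_0$, the minimal shortfall is then $\E[(r-W)_+]=\Phi_r([0,0])$.\qed

\section{Proof of Proposition~\ref{prop:nothreshold}}

Here $v(q)=1+q$ and $\bar R=3$. Let $W=v_{(1)}+v_{(2)}$. A bidder's interim utility is $U(q)=v(q)x(q)-z(q)=\int_0^qx$, which is asymptotic to $q^4$ as $q\to0$. Let $2<r\le3$. If some winner lies in $T$, then $C_T\le2<r$. It follows that
\begin{equation}\label{eq:utility}
\Phi_r(T)-\Phi_r(\varnothing)=5\int_TU(q)\,dq-\E\big[(W-r)_+\one\{\text{some winner lies in }T\}\big].
\end{equation}

Take first $r=3$ and $T=[0,t]$ with $t$ small. The first term of \eqref{eq:utility} is asymptotic to $t^5$. The integrand in the second term is at most $t$, and it vanishes unless $q_{(2)}\le t$ and $q_{(1)}>1-t$. The second term is thus at most $5t^6$, and the difference is positive. By continuity in $r$, the empty set is not optimal for $r$ slightly below $3$.

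Fix such an $r$. The set $[0,1]$ is not optimal, since $\Phi_r([0,1])=r-3<0\le\Phi_r(\varnothing)$. For $0<t<1$, delete $[0,\varepsilon]$ from $T=[0,t]$. The first term of \eqref{eq:utility} falls by $O(\varepsilon^5)$. The second falls by at least
\[
\E\big[(W-r)_+\one\{q_{(2)}\le\varepsilon,\ q_{(1)}>t\}\big],
\]
which is at least a positive constant times $\varepsilon^4$, because $r<3$. So $[0,t]$ is not optimal either. Finally, by Theorem~\ref{thm:opt}, a common non-decreasing index would make some set $[0,t]$ optimal at every level.\qed

\end{document}
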